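\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Reinitialization of first and second order level set equations: convergence and its optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamamuki and Ntovoris showed that adding a corrector of strength $\theta$ to a first order level set equation produces, as $\theta\to\infty$, the signed distance to the moving interface. We prove this for a general class of second order geometric equations, including mean curvature flow past singularities. We also prove it for the alternating algorithm itself, with no relation between $\theta$ and the time step $\dt$. For nondegenerate correctors the error is $O(\theta^{-1}\log\theta+\dt)$ almost everywhere, for every level outside a set of Hausdorff dimension zero. No regularity of the interfaces is assumed. The logarithm cannot be removed, and at an exceptional level the convergence can be arbitrarily slow.
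\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Setting of the problem}
Let an interface $\Gamma_t\subset\R^n$ be the zero set of the solution of a geometric equation
\begin{equation}\label{LS}
w_t=F(x,t,\nabla w,\nabla^2w),\qquad w(\cdot,0)=u_0 .
\end{equation}
Two basic cases are $F=V(x,t)|p|$ and the mean curvature operator
\begin{equation}\label{MCF}
F(p,X)=\operatorname{tr}X-\frac{\langle Xp,p\rangle}{|p|^2}.
\end{equation}
Even if $u_0$ is the signed distance to $\Gamma_0$, the function $w$ soon differs from the signed distance $d$ to $\Gamma_t$. Following Sussman, Smereka and Osher \cite{SSO}, one repairs this by interrupting \eqref{LS} after each time step $\dt$ and solving, for a time $\theta\dt$, a corrector equation
\begin{equation}\label{COR}
u_t=\beta(u)h(\nabla u).
\end{equation}
The model corrector is $\beta(r)=r/\sqrt{1+r^2}$, $h(p)=1-|p|$. Letting $\dt\to0$ leads to
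\begin{equation}\label{PEN}
u_t=F(x,t,\nabla u,\nabla^2u)+\theta\beta(u)h(\nabla u),\qquad u(\cdot,0)=u_0 .
\end{equation}

For first order $F$, Hamamuki and Ntovoris \cite{HN} justified this passage by homogenization. Their main theorem \cite[Theorem 2.1]{HN} says that the solutions of \eqref{PEN} then converge to $d$ as $\theta\to\infty$. The limit is taken from below in time, because $d$ jumps when part of the interface disappears. Their proof uses half-relaxed limits and gives no rate. The two limits are taken one after the other, and second order equations are mentioned as a subject for future work.

We address these three points by an argument based on explicit barriers. It rests on the following observation. Where $u$ is small and flat, the corrector amplifies it exponentially, at a rate comparable to $\theta$. So a value $\eps$ becomes of order one within a time $\theta^{-1}\log(1/\eps)$. We turn this into an estimate which, where $d>0$, roughly reads
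\begin{equation}\label{idea}
d_\eps(x,t-\tau)-C\tau\le u(x,t)\le d(x,t)+C\tau,\qquad \tau\approx\theta^{-1}\log(\theta/\eps)+\dt .
\end{equation}
Here $d_\eps$ is the signed distance to the neighbouring level $\{w=\eps\}$. Taking for $\eps$ any fixed negative power of $\theta$ changes $\tau$ only by a constant factor. It is therefore enough that the distance depend on the level in a H\"older way, with any exponent. The dependence is monotone, so after integration in $(x,t)$ this can fail only on a set of levels of dimension zero.

\paragraph{Review of the literature}
The closest work is \cite{HN}. Carioni \cite{Car} proved convergence to the distance in large time for a corrector equation with a fixed interface. Hamamuki \cite{Ham} modified first order level set equations in a different way and estimated the solution near its zero set. For transport by a smooth vector field, Bothe, Fricke and Soga \cite{BFS} constructed classical solutions of modified equations near the interface. Bothe, Mari\'c and Soga \cite{BMS} added a feedback term to the velocity extension equation and obtained, for strong feedback, exponential convergence in time to the distance near a smooth interface. Algorithms for curvature flows that recompute the distance at each step are analysed in \cite{IK,CDM}. We are not aware of an earlier convergence theorem for \eqref{PEN} in the second order case, or of a rate that survives topological changes in either case.

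Several tools below are borrowed. Proposition \ref{sign} adapts the barriers of \cite[Theorem 3.1, Proposition 3.3]{HN}, part of which goes back to Hamamuki's thesis. Proposition \ref{lip} is the second order form of \cite[Proposition 2.7]{HN}. Lemma \ref{two} is an instance of the doubling of variables method \cite{CIL}. The comparison with shrinking balls in Lemma \ref{mono} follows \cite[Proposition 2.1]{ESS}. The idea that most level sets behave better than a given one is familiar from Evans and Spruck \cite{ES}.

\paragraph{Summary}
We prove the following.
\begin{itemize}
\item The convergence theorem of \cite{HN} holds for second order equations, and in any joint limit $\theta\to\infty$, $\dt\to0$ (Theorem \ref{A}).
\item For nondegenerate correctors, a precise form of \eqref{idea} holds for every evolution (Theorem \ref{B}). It gives the rate $\theta^{-1}\log\theta+\dt$ outside a zero-dimensional set of levels (Theorem \ref{C}).
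\item The dependence on $\theta$ is optimal, and the exceptional set cannot be omitted (Theorem \ref{D}).
\end{itemize}
We do not treat space discretization, or velocities that grow superlinearly in the curvature. For second order equations we determine the optimal $L^p$ rate only for $p\ge2$.

\paragraph{Organization of the paper}
Section \ref{s2} contains the statements and the facts that we quote. Section \ref{s3} constructs the barriers. Convergence and its rate are proved in Section \ref{s4}, and optimality in Section \ref{s5}. The doubling of variables argument is in Appendix \ref{app}.

\section{Main results}\label{s2}

\subsection{Main theorems}
Fix $T>0$ and $k\in\{1,2\}$, the order of the equation. Let $\mathbf S^n$ be the space of symmetric matrices with the operator norm. We assume that $F:\R^n\times[0,T]\times(\R^n\setminus\{0\})\times\mathbf S^n\to\R$ satisfies the following conditions, with constants $K>0$ and $L\ge0$.
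\begin{enumerate}[label=(F\arabic*)]
\item $F$ is continuous. For each $\rho>1$ it is uniformly continuous in $(p,X)$ on $\{1/\rho\le|p|\le\rho,\ \|X\|\le\rho\}$, uniformly in $(x,t)$.
\item $F$ is nondecreasing in $X$, and $F(x,t,\lambda p,\lambda X+a\,p\otimes p)=\lambda F(x,t,p,X)$ for $\lambda>0$, $a\in\R$.
\item $|F(x,t,p,X)|\le K(|p|+(k-1)\|X\|)$.
\item If $x\ne y$, $\nu>0$ and $\langle X\xi,\xi\rangle-\langle Y\xi',\xi'\rangle\le3\nu|\xi-\xi'|^2$ for all $\xi,\xi'\in\R^n$, then
\[F(x,t,\nu(x-y),X)-F(y,t,\nu(x-y),Y)\le L\nu|x-y|^2 .\]
\end{enumerate}
Condition (F4) is a Lipschitz form of the usual structure condition \cite[(3.14)]{CIL}. It holds with $L=0$ when $F$ is independent of $x$. Every Hamiltonian $H_1(x,t,p)$ admitted in \cite{HN} satisfies (F1)--(F4) with $k=1$. With $k=2$ one may take
\[F=\operatorname{tr}(\Sigma\Sigma^TX)+H_1(x,t,p),\]
where the matrix $\Sigma(x,t,p/|p|)$ is bounded, uniformly continuous, Lipschitz in $x$, and $\Sigma^Tp=0$. This covers \eqref{MCF} and its anisotropic, forced and transported versions.

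Throughout, $u_0$ is Lipschitz with constant $L_0$, and the corrector satisfies:
\begin{enumerate}
\item[(B)] $\beta$ is bounded, Lipschitz and nondecreasing, and $r\beta(r)>0$ for $r\neq0$.
\item[(H)] $h$ is continuous, $h(p)>0$ for $|p|<1$, and $h(p)<0$ for $|p|>1$.
\end{enumerate}
For the rates we also need a nondegeneracy condition, which the model corrector satisfies:
\begin{equation}\tag{N}\label{N}
\liminf_{r\to0}\frac{\beta(r)}r>0,\qquad \liminf_{|p|\to1}\frac{h(p)}{1-|p|}>0 .
\end{equation}

Let $\theta\ge2$ and $0\le\dt\le1$. For $\dt=0$, let $u^{\theta,0}$ solve \eqref{PEN}. For $\dt>0$, set $u^{\theta,\dt}(\cdot,0)=u_0$. Given $u^{\theta,\dt}(\cdot,j\dt)$, solve the equation in \eqref{LS} on $[j\dt,(j+1)\dt]$, then solve \eqref{COR} for a time $\theta\dt$, and call the result $u^{\theta,\dt}(\cdot,(j+1)\dt)$. We take $u^{\theta,\dt}$ constant in time on each $[j\dt,(j+1)\dt)$. These problems are well posed by Proposition \ref{lip}.

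For a level $\gamma\in\R$, write $u_\gamma=u_\gamma^{\theta,\dt}$ for the function obtained in this way from the datum $u_0-\gamma$. Its target is
\[d_\gamma(x,t)=\dist(x,\{w(\cdot,t)\le\gamma\})-\dist(x,\{w(\cdot,t)\ge\gamma\}),\]
the signed distance to $\{w(\cdot,t)=\gamma\}$. We set $\dist(x,\emptyset)=\infty$, so the interface is allowed to vanish completely. We write $d=d_0$, $r_\pm=\max\{\pm r,0\}$ and, for $R\ge1$,
\[[r]_R=\max\{-R,\min\{r,R\}\},\qquad P(r)=\min\{r_+,R\}^k,\qquad Q_R=B_R(0)\times(0,T).\]

\begin{theo}[Convergence]\label{A}
Let $\theta\to\infty$ and $\dt\to0$ in any manner, $\dt=0$ being allowed. Then, on $\R^n\times(0,T)$:
\begin{enumerate}[label=(\roman*)]
\item $u^{\theta,\dt}(y,s)\to d(x,t)$ if at the same time $(y,s)\to(x,t)$ with $s\le t$.
\item For every $t$ and $R$, $[u^{\theta,\dt}(\cdot,t)]_R\to[d(\cdot,t)]_R$ locally uniformly.
\item The upper and lower half-relaxed limits of $u^{\theta,\dt}$ are the semicontinuous envelopes $d^*$ and $d_*$. In particular, the convergence is uniform on every compact set of points at which $d$ is finite and continuous.
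\end{enumerate}
\end{theo}

The case $k=1$, $\dt=0$ contains \cite[Theorem 2.1]{HN}. The next three theorems appear to be new in that case too.

\begin{theo}[Two-sided estimate]\label{B}
Assume \eqref{N}. For each $R\ge1$ there is $C=C(R,T,K,L,L_0,\beta,h)$ with the following property. If $0<\eps\le1$ and
\begin{equation}\label{lag}
C\left(\theta^{-1}\log(\theta/\eps)+\dt\right)\le\tau\le t\le T,
\end{equation}
then for all $x\in\R^n$ and $\gamma\in\R$
\begin{equation}\label{main}
P(d_{\gamma+\eps}(x,t-\tau))-C\tau\le P(u_\gamma(x,t))\le P(d_\gamma(x,t))+C(\theta^{-1}+\dt).
\end{equation}
The same holds with $d_{\gamma+\eps},u_\gamma,d_\gamma$ replaced by $-d_{\gamma-\eps},-u_\gamma,-d_\gamma$.
\end{theo}

Put
\[\omega=\frac{\log\theta}{\theta}+\dt,\qquad e_R=\big|[u_\gamma]_R-[d_\gamma]_R\big| .\]

\begin{theo}[Rate of convergence]\label{C}
Assume \eqref{N}. There is a set $\mathcal E\subset\R$ of Hausdorff dimension zero, determined by $w$ and $k$, such that for every $\gamma\notin\mathcal E$:
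\begin{enumerate}[label=(\roman*)]
\item For almost every $(x,t)$ with $0<|d_\gamma(x,t)|<\infty$,
\[|u_\gamma(x,t)-d_\gamma(x,t)|=O(\omega)\qquad\text{as }\omega\to0 .\]
\item For all $R\ge1$ and $p\ge k$ there is $C$, independent of $\theta$ and $\dt$, such that
\[\int_{Q_R}e_R^{\,p}\,dx\,dt+\int_0^T\sup_{B_R(0)}e_R(\cdot,t)^{n+k}\,dt\le C\omega .\]
\end{enumerate}
\end{theo}

A prescribed level can be shown not to be exceptional when the front moves monotonically.

\begin{pro}\label{convex}
Let $F$ be independent of $t$, and let $c_0>0$. Suppose that in $\{|u_0|<c_0\}$ the datum is $C^2$, with $\nabla u_0\ne0$ and $F(x,\nabla u_0,\nabla^2u_0)\ge c_0$. Then $0\notin\mathcal E$.
\end{pro}

For example, the rate holds through all singularities of the mean curvature flow of a smooth, compact, strictly mean convex hypersurface, if $u_0$ is the signed distance to it, positive outside.

As in \cite{HN}, a point $y$ with $w(y,t_0)=\gamma$, $t_0<T$, is an \emph{extinction point} if $w\ne\gamma$ on $\overline{B_\eta(y)}\times(t_0,t_0+\eta]$ for some $\eta>0$.

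\begin{theo}[Optimality]\label{D}
Let $\dt=0$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that the level $\gamma$ has an extinction point. For large $R$ and every $p\ge1$ there is $c>0$ such that $\int_{Q_R}e_R^{\,p}\ge c\,\theta^{-1}\log\theta$ for all large $\theta$.
\item Take $n=2$, $F=|p|$, $u_0=\max\{|x_1|,|x_2|\}$ and the model corrector. If $0<t<\min\{\gamma,T\}$ and $x_1,x_2>\gamma$, then
\[\liminf_{\theta\to\infty}\frac{\theta}{\log\theta}\,(d_\gamma-u_\gamma)(x,t)>0 .\]
\item Let $F$ be \eqref{MCF} or $F=0$, and let $\varrho(\theta)>0$ decrease to $0$. There are a Lipschitz $u_0$ and a dense $G_\delta$ set of levels $\gamma$ for which, at every point where $d_\gamma>0$,
\[\limsup_{\theta\to\infty}\frac{d_\gamma-u_\gamma}{\varrho(\theta)}=\infty .\]
\end{enumerate}
\end{theo}

Thus $\mathcal E$ may be uncountable and even residual. Example \ref{slow} shows that starting from a signed distance function does not prevent arbitrarily slow convergence.

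\subsection{Theorems from the literature}
All solutions are viscosity solutions, defined with the envelopes $F^*$ and $F_*$ at $p=0$ as in \cite{Giga}. These envelopes satisfy (F3). Besides the theorem on sums, recalled in Appendix \ref{app}, we use three standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item \emph{Invariance} \cite[Theorem 4.2.1]{Giga}. If $v$ is a subsolution (supersolution) of the equation in \eqref{LS} in an open set, and $\chi$ is continuous and nondecreasing, then so is $\chi(v)$.
\item \emph{Perron's method} \cite[Section 2.4]{Giga}. Locally bounded suprema of subsolutions are subsolutions, and similarly for infima of supersolutions. Between a locally bounded subsolution and a larger locally bounded supersolution there is a function whose upper and lower envelopes are a subsolution and a supersolution.
\item \emph{Terminal time} \cite[Section 7]{CGG}. A continuous solution satisfies the viscosity inequalities at a time $s$ also for test functions that touch it only relative to times $\le s$.
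\end{enumerate}

\section{Main tools}\label{s3}

We first write the cases $\dt=0$ and $\dt>0$ as one equation. Set
\[\sigma(s)=s+\dist(s,\dt\,\mathbf Z),\qquad \mu(s)=s-\dist(s,\dt\,\mathbf Z)\]
if $\dt>0$, and $\sigma(s)=\mu(s)=s$ if $\dt=0$. The \emph{grid times} are the $s\in[0,T]$ with $\sigma(s)=\mu(s)=s$, and $\lfloor t\rfloor$ is the last grid time not exceeding $t$. Both clocks are nondecreasing, and $\mu\le\sigma$. A \emph{piece} is an interval on which both are linear. For $\dt>0$, the pair $(\sigma',\mu')$ is alternately $(2,0)$ and $(0,2)$. Hence $u^{\theta,\dt}(x,t)=U(x,\lfloor t\rfloor)$, where $U$ is continuous, $U(\cdot,0)=u_0$, and on each piece in $[0,\lfloor T\rfloor]$
\begin{equation}\label{E}
U_s=\sigma'F(x,\sigma(s),\nabla U,\nabla^2U)+G(U,\nabla U),\qquad G(r,p)=\theta\mu'\beta(r)h(p).
\end{equation}
In Subsection \ref{s31} we also allow $\theta=0$, so that \eqref{LS} is included. Set
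\[\Lambda=\max\{L_0,1\}e^{LT},\qquad M=\mathrm{Lip}[\beta]\max h .\]

Replacing $U$ by $-U$ replaces $F,\beta,h$ by $-F(x,t,-p,-X)$, $-\beta(-r)$, $h(-p)$. This preserves all assumptions, so it suffices to estimate positive parts.

\subsection{Comparison principle and Lipschitz continuity}\label{s31}

The following lemma is proved in Appendix \ref{app}.

\begin{lem}[Two-point inequality]\label{two}
Let $[s_0,s_1]$ be a piece, and let $\tilde G$ be $G$ or $0$. On $\R^n\times[s_0,s_1)$, let $u$ be an upper semicontinuous subsolution of \eqref{E}, and $v$ a lower semicontinuous supersolution of \eqref{E} with $\tilde G$ in place of $G$. Let $\Phi$ be smooth on $[0,\infty)\times[s_0,s_1]$, with $\Phi_r>0$ for $r>0$, and put
\[Z(x,y,s)=u(x,s)-v(y,s)-\Phi(|x-y|,s).\]
Assume that:
\begin{enumerate}[label=(\alph*)]
\item $0<\sup Z<\infty$, and $Z\le0$ both when $s=s_0$ and when $|x-y|$ is large;
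\item either $\Phi=\Phi_0(s)+\Phi_1(s)r^4$, or $\lim_{\rho\to0}\sup_{|x-y|\le\rho}Z\le0$.
\end{enumerate}
Then for each $N\ge0$ there is a sequence of points $(x,y,s)$ along which $Z$ is bounded below by a positive constant and
\begin{equation}\label{2pt}
NZ+\Phi_s\le L\sigma'r\Phi_r+G(u(x,s),p)-\tilde G(v(y,s),p)+o(1).
\end{equation}
Here $r=|x-y|$ and $p=\Phi_r\,(x-y)/r$, with $p=0$ if $r=0$. If $u$ is $\Lambda$-Lipschitz in $x$, then also $|p|\le\Lambda+1$.
\end{lem}

\begin{pro}[Comparison]\label{cp}
Let $u,v$ be as in Lemma \ref{two}, with $\tilde G=G$. Suppose that $u(x,s)-v(y,s)\le C(1+|x-y|)$, and that $u(\cdot,s_0)\le g\le v(\cdot,s_0)$ for some Lipschitz $g$. Then $u\le v$.
\end{pro}
\begin{proof}
Put $N=4L\sigma'+M\theta\mu'+1$. Given $\delta>0$, choose $A>0$ with $\mathrm{Lip}[g]\,r\le\delta+Ar^4$ for all $r\ge0$, and take $\Phi=e^{N(s-s_0)}(\delta+Ar^4)$. If $\sup Z>0$, then \eqref{2pt} gives
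\[N(Z+\Phi)\le4L\sigma'\Phi+M\theta\mu'(Z+\Phi)+o(1),\]
which is impossible. Therefore
\begin{equation}\label{uc}
u(x,s)-v(y,s)\le e^{N(s-s_0)}(\delta+A|x-y|^4).
\end{equation}
Take $x=y$ and let $\delta\to0$.
\end{proof}

\begin{pro}[Existence and Lipschitz bound]\label{lip}
There is a unique continuous solution $U$ of \eqref{E} with $U(\cdot,0)=u_0$ and $U-u_0$ bounded. It is $\Lambda$-Lipschitz in $x$. In particular this applies to $w$, and
\begin{equation}\label{sqrt}
|w(x,t)-u_0(x)|\le C(n,K,L_0)\sqrt t\qquad\text{for }t\le\min\{1,T\}.
\end{equation}
\end{pro}
\begin{proof}
Let $\ell(s)=\max\{L_0,1\}e^{L\sigma(s)}$. We argue on successive pieces, assuming that $g=U(\cdot,s_0)$ is $\ell(s_0)$-Lipschitz. To reach the endpoint $s_1$, we solve on a longer interval, continuing $\sigma,\mu$ linearly and $F$ constantly for $t>T$.

1. Let $g_\eta$ be a mollification of $g$ at scale $\eta\in(0,1]$. By (F3), the functions $g_\eta\pm C(\eta+\eta^{-1}(s-s_0))$ are super- and subsolutions for large $C$, lying above and below $g$ at $s_0$. Now (L2) and Proposition \ref{cp} give a unique continuous solution. For $\theta=0$, the choice $\eta=\sqrt t$ gives \eqref{sqrt}.

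2. By \eqref{uc} with $u=v=U$, the solution is uniformly continuous in $x$, uniformly in $s$. Take $u=v=U$ and $\Phi=(1+\delta)\ell(s)r$ with $\delta>0$. Since $U-g$ is bounded, Lemma \ref{two} applies if $\sup Z>0$. At the points it provides, $U(x,s)>U(y,s)$ and $|p|>1$, so $G(U(x,s),p)\le G(U(y,s),p)$. Also $\Phi_s=L\sigma'r\Phi_r$. Thus \eqref{2pt} with $N=1$ gives $Z\le o(1)$, a contradiction. Letting $\delta\to0$ shows that $U(\cdot,s)$ is $\ell(s)$-Lipschitz.
\end{proof}

\subsection{Preservation of the zero level set}

Let $W(x,s)=w(x,\sigma(s))$. It solves \eqref{E} with $G=0$.

\begin{pro}\label{sign}
We have
\begin{equation}\label{sg}
\Lambda^{-1}W_+-e^{M\theta\mu}W_-\le U\le e^{M\theta\mu}W_+-\Lambda^{-1}W_- .
\end{equation}
\end{pro}
\begin{proof}
We show that the left-hand side $v$ is a subsolution of \eqref{E}. Where $W>0$, every test gradient has $|p|\le1$, so $G(v,p)\ge0$ and the claim follows from (F2). Where $W<0$, the exponential factor contributes the term $M\theta\mu'v$, which is at most $G(v,p)$. At a zero of $W$, a test function touching $v$ from above also touches $\Lambda^{-1}W_+-e^{M\theta T}W_-$ from above. By (L1) the latter is a subsolution with $G=0$, and this suffices since $\beta(0)=0$.

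As $v\le W$, Proposition \ref{cp} applies on successive pieces and gives $v\le U$. The other inequality is symmetric.
\end{proof}

\subsection{Barrier functions}

For $0\le\delta\le1/2$, consider the following condition: there is $c>0$ such that for all $r\ge\delta$
\begin{equation}\tag{C$_\delta$}\label{Cd}
\begin{aligned}
\beta(r)h(p)&\ge c\min\{r,1\}(1-\delta-|p|)&&\text{if }|p|\le1-\delta,\\
\beta(r)h(p)&\le-c\min\{r,1\}(|p|-1-\delta)&&\text{if }1+\delta\le|p|\le\Lambda+1 .
\end{aligned}
\end{equation}
By (B), (H) and compactness it holds for every $\delta>0$. Under \eqref{N} it holds for $\delta=0$.

\begin{pro}[Upper barrier]\label{up}
Assume \eqref{Cd}. At every grid time $t$,
\[U(x,t)\le\delta+(1+\delta)d_+(x,t)+\Big(\Lambda e^{-c\theta t}+\frac{L(\Lambda+1)}{c\theta}\Big)\big(e^{d_+(x,t)}-1\big).\]
\end{pro}
\begin{proof}
Let $b>0$ solve $b'=L(\Lambda+1)\sigma'-c\theta\mu'b$ with $b(0)=\Lambda$. At a grid time $t$, using $\mu\le\sigma$,
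\[b(t)=\Lambda e^{-c\theta t}+L(\Lambda+1)\int_0^te^{-c\theta(t-\mu(s))}\sigma'(s)\,ds\le\Lambda e^{-c\theta t}+\frac{L(\Lambda+1)}{c\theta}.\]
We use Lemma \ref{two} with $\tilde G=0$ and
\[u=U,\qquad v=e^{M\theta T}W_+,\qquad\Phi=\delta+(1+\delta)r+b(s)(e^r-1).\]
The function $v$ is a supersolution by (L1). By \eqref{sg} and Proposition \ref{lip}, $Z\le\Lambda r-\Phi$. Hence $Z$ is bounded above, satisfies (b), and is nonpositive for large $r$ and at $s=0$.

Suppose that $Z$ is positive somewhere, and apply the lemma with $N=1$ on the first piece where this happens. At the resulting points, $U(x,s)\ge\delta+r$ and $|p|=1+\delta+be^r\le\Lambda+1$. Since $\min\{r,1\}e^r\ge e^r-1\ge r$, we obtain
\[G(U(x,s),p)\le-c\theta\mu'b\,(e^r-1),\qquad L\sigma'r\Phi_r\le L(\Lambda+1)\sigma'(e^r-1).\]
The two right-hand sides add up to $\Phi_s$. So \eqref{2pt} gives $Z\le o(1)$, a contradiction.

Thus $Z\le0$. The assertion follows by taking for $y$ a point of $\{w(\cdot,t)\le0\}$ nearest to $x$. If that set is empty there is nothing to prove.
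\end{proof}

The lower barrier is a rounded cone whose slope grows logistically. The rounding is chosen so that its curvature is compensated by the corrector.

\begin{pro}[Lower barrier]\label{low}
Let $R\ge1$, $0<\rho\le R$ and $0<\eps\le1$. Assume \eqref{Cd} with $\delta\le\eps/\Lambda$. Let $\tau>0$ satisfy $4\dt\le\tau\le t\le T$, and suppose that $w\ge\eps$ on $\overline{B_\rho(x_0)}\times[t-\tau,t]$. Then
\[u^{\theta,\dt}(x_0,t)\ge\rho-C\rho^{1-k}\Big(\tau+\frac{\log\theta}\theta\Big)-\frac C\eps\,e^{-c\theta\tau/(8R)}-R\delta,\]
where $C=C(K,\Lambda,c,R)$.
\end{pro}
\begin{proof}
1. Let $t_0$ be the first grid time with $t_0\ge t-\tau$, and let $t_1=\lfloor t\rfloor$. Then $\tau/2\le t_1-t_0\le\tau$. By \eqref{sg},
\begin{equation}\label{pos}
U\ge\eps/\Lambda\quad\text{on }\mathcal C=\overline{B_\rho(x_0)}\times[t_0,t_1].
\end{equation}
Put $K_2=(k-1)K$ and
\[\lambda=\frac{c\theta}{4R},\qquad A=\frac{4K_2}\rho,\qquad\eta=\frac1\lambda\Big(1+\frac{2K_2}\rho\Big),\qquad\phi(z)=z-\eta\log\Big(1+\frac z\eta\Big).\]
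Since $\rho-\phi(\rho)\le\eta\log(1+R\lambda)$,
\[J:=\rho-\phi(\rho)+(1+K+A)\tau\le C\rho^{1-k}(\tau+\theta^{-1}\log\theta).\]
If $J>\rho/4$, then $U(x_0,t_1)>0>\rho-4J$ and we are done. Assume from now on that $J\le\rho/4$.

2. On $\mathcal C$ define
\begin{align*}
z&=\big(|x-x_0|^2+2K_2(\sigma-\mu)\big)^{1/2},\\
g&=\phi(\rho)-\phi(z)-(s-t_0)-K(\sigma-t_0)-A(\mu-t_0).
\end{align*}
We have $\phi'(z)=z/(z+\eta)$. On each piece, the composite function $\phi(z)$ is $C^2$ in $x$ and $C^1$ in $s$, also where $z=0$, and
\[\nabla[\phi(z)]=\frac{x-x_0}{z+\eta},\qquad 0\le\nabla^2[\phi(z)]\le\frac I{z+\eta},\qquad\partial_s[\phi(z)]=\frac{K_2(\sigma'-\mu')}{z+\eta}.\]
Wherever $g>0$,
\begin{equation}\label{key}
\frac{K_2}{z+\eta}\le A+\lambda g\,\frac\eta{z+\eta}.
\end{equation}
Indeed, if $z\ge\rho/4$, the left-hand side is at most $A$. If $z<\rho/4$, then $g\ge\rho-J-z\ge\rho/2$, so $\lambda g\eta\ge K_2$.

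3. Let $a(s)\in(0,1)$ solve
\[a'=\lambda\mu'a(1-a),\qquad a(t_0)=\frac{\eps}{2R\Lambda},\]
and set $\psi=(1-\delta)ag$. We claim that $\psi<U$ on $\mathcal C$. By \eqref{pos} this is true at $s=t_0$. It is also true where $|x-x_0|=\rho$, since $g\le0$ there.

If the claim fails, consider a first touching point. There $\psi=U\in[\delta,R]$ and $g>0$. By (L3), with left derivatives in $s$,
\begin{equation}\label{touch}
\psi_s-\sigma'F_*(x,\sigma,\nabla\psi,\nabla^2\psi)\ge\theta\mu'\beta(\psi)h(\nabla\psi).
\end{equation}
By (F3), $F_*\ge-(1-\delta)a\,(K+K_2/(z+\eta))$. Using \eqref{key}, the left-hand side of \eqref{touch} is therefore at most
\[(1-\delta)a\Big[-1+\mu'\Big(\lambda(1-a)g-A+\frac{K_2}{z+\eta}\Big)\Big]<\lambda\mu'\psi\Big(1-a+\frac\eta{z+\eta}\Big).\]
On the other hand $|\nabla\psi|\le(1-\delta)az/(z+\eta)$. Since $\delta\le1/2$,
\[1-\delta-|\nabla\psi|\ge\frac12\max\Big\{1-a,\frac\eta{z+\eta}\Big\}\ge\frac14\Big(1-a+\frac\eta{z+\eta}\Big).\]
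By \eqref{Cd} and $\min\{\psi,1\}\ge\psi/R$, the right-hand side of \eqref{touch} is at least $\lambda\mu'\psi\,(1-a+\eta/(z+\eta))$. This contradiction proves the claim.

4. At $(x_0,t_1)$ we have $z=0$ and $g\ge\rho-J$. Moreover $1-a(t_1)\le e^{-\lambda(t_1-t_0)}/a(t_0)$. Hence
\[U(x_0,t_1)\ge(1-\delta)a(t_1)(\rho-J)\ge\rho-J-R\delta-2R^2\Lambda\eps^{-1}e^{-\lambda\tau/2}.\qedhere\]
\end{proof}

\subsection{Monotonicity of the distance function}

For fixed $R\ge1$ put $f_\gamma=P(d_\gamma)$. This function is Lipschitz in $x$ and nonincreasing in $\gamma$. It is lower semicontinuous in $(x,t)$, because $\{w\le\gamma\}$ is closed.

\begin{lem}\label{mono}
Let $C_0=kK(R+1)^{k-1}$. Then $t\mapsto f_\gamma(x,t)+C_0t$ is nondecreasing.
\end{lem}
\begin{proof}
Let $\rho>0$ satisfy $\rho^k<f_\gamma(x_0,t_0)$. By (F3),
\[\psi=\big(\rho^k-|x-x_0|^k-C_0(t-t_0)\big)_+\]
is a subsolution of the equation in \eqref{LS} for $t>t_0$. For small $\eps>0$ we have $\eps\psi\le(w-\gamma)_+$ at time $t_0$. By (L1) and Proposition \ref{cp} this inequality persists. So $w>\gamma$ wherever $\psi>0$, which gives $f_\gamma(x_0,t)\ge\rho^k-C_0(t-t_0)$.
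\end{proof}

\section{Convergence results}\label{s4}

By (L1), the solution of \eqref{LS} with datum $u_0-\gamma$ is $w-\gamma$. The constants above do not depend on $\gamma$, so we may take $\gamma=0$ whenever convenient. We then write $u=u^{\theta,\dt}$.

\subsection{Convergence for general correctors}

\begin{proof}[Proof of Theorem \ref{A}]
1. Fix $R\ge1$ and $t_*>0$. Lemma \ref{mono} gives $f_0(x,\lfloor t\rfloor)\le f_0(x,t)+C_0\dt$. Apply Proposition \ref{up} at the time $\lfloor t\rfloor$, let $\theta\to\infty$ and $\dt\to0$, and then let $\delta\to0$. This yields
\begin{equation}\label{A1}
\limsup\ \sup_{\R^n\times[t_*,T]}\big(P(u)-P(d)\big)\le0 .
\end{equation}

2. Let $0<\rho<\min\{d(x,t),R\}$. By continuity of $w$, there are $\eps\in(0,1]$ and $\tau_0>0$ such that $w\ge\eps$ on $\overline{B_\rho(y)}\times[s-\tau_0,s]$ for all $(y,s)$ near $(x,t)$. Apply Proposition \ref{low} with fixed $\tau\le\tau_0$ and fixed small $\delta>0$. The lower half-relaxed limit of $u$ at $(x,t)$ is then at least $\rho-C_\delta\rho^{1-k}\tau-R\delta$. Letting first $\tau\to0$ and then $\delta\to0$, we find
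\begin{equation}\label{A2}
\liminf\nolimits_*P(u)\ge P(d).
\end{equation}

3. For $s\le t$, Lemma \ref{mono} gives $f_0(y,s)\le f_0(y,t)+C_0(t-s)$. Together with \eqref{A1} and \eqref{A2}, this shows that $P(u(y,s))\to P(d(x,t))$ in the limit described in (i). As $R$ is arbitrary and the same holds for $-u$, we obtain (i). Assertion (ii) follows from (i) and the continuity of $[d(\cdot,t)]_R$.

4. By \eqref{A1}, $\limsup^*u_+\le(d_+)^*$. The reverse inequality holds because $\limsup^*u_+$ is upper semicontinuous and, by (i), at least $d_+$. By \eqref{A2} for $-u$ and by (i), $\liminf_*u_-=d_-=(d_-)_*$. Hence
\[\limsup\nolimits^*u=(d_+)^*-(d_-)_*=d^*.\]
The lower limit is symmetric. The last claim of (iii) follows by compactness.
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem \ref{B}]
We use \eqref{Cd} with $\delta=0$. If the constant in \eqref{lag} is large enough, then
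\[\tau\ge\max\{4\dt,\ \theta^{-1},\ \theta^{-1}\log\theta\},\qquad\lfloor t\rfloor\ge\tau/2,\qquad\eps^{-1}e^{-c\theta\tau/(8R)}\le\theta^{-1}.\]
Proposition \ref{up} gives $P(u(x,t))\le f_0(x,\lfloor t\rfloor)+C/\theta$. With Lemma \ref{mono}, this is the upper bound in \eqref{main}.

For the lower bound we may assume that $f_\eps(x,t-\tau)-C_0\tau=\rho^k$ for some $\rho>0$. By Lemma \ref{mono}, $w\ge\eps$ on $\overline{B_\rho(x)}\times[t-\tau,t]$. Proposition \ref{low} yields $u(x,t)\ge\rho-C\rho^{1-k}\tau$. Therefore
\[P(u(x,t))\ge\rho^k-k\rho^{k-1}(\rho-u(x,t))_+\ge\rho^k-kC\tau .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
It suffices to consider integer $R$, since $e_R$ is nondecreasing in $R$.

1. \emph{The exceptional set.} The function
\[m_R(\gamma)=\int_{Q_R}\big(P(d_\gamma)-P(-d_\gamma)\big)\,dx\,dt\]
is bounded and nonincreasing. For $0<\alpha<1$, let $\mathcal E_{R,\alpha}$ be the set of $\gamma$ such that
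\begin{equation}\label{bad}
m_R(\gamma-\eps)-m_R(\gamma+\eps)>\eps^\alpha
\end{equation}
for arbitrarily small $\eps>0$. Define
\[\mathcal E=\bigcup_{R\in\mathbf N}\ \bigcap_{0<\alpha<1}\mathcal E_{R,\alpha}.\]
By the Vitali covering lemma, $\mathcal E_{R,\alpha}$ is covered by the fivefold dilates of disjoint intervals $[\gamma_i-\eps_i,\gamma_i+\eps_i]$ that satisfy \eqref{bad} and are as short as we please. Disjointness gives $\sum_i\eps_i^\alpha\le\sup m_R-\inf m_R$. So $\mathcal E_{R,\alpha}$ has finite $\alpha$-dimensional Hausdorff measure, and $\mathcal E$ has dimension zero.

2. \emph{A pointwise bound.} Suppose that $\gamma=0\notin\mathcal E$, and fix $R$. There is $\alpha\in(0,1)$ such that
\begin{equation}\label{hol}
\int_{Q_R}(f_0-f_\eps)\,dx\,dt\le m_R(0)-m_R(\eps)\le C\eps^\alpha\qquad(0<\eps\le1).
\end{equation}
Let $C_1\omega\le\tau\le\min\{1,T\}$, and put $\eps=\tau^{2/\alpha}$. If $C_1$ is large, then $\tau\ge1/\theta$, so $\log(\theta/\eps)\le(1+2/\alpha)\log\theta$, and \eqref{lag} holds for $t\ge\tau$. Write $\tilde f=f_0+C_0t$, which is nondecreasing in $t$. Theorem \ref{B} gives, for $t\ge\tau$,
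\begin{equation}\label{split}
|P(u)-P(d)|(x,t)\le C\tau+\big[\tilde f(x,t)-\tilde f(x,t-\tau)\big]+I_\tau(x,t),
\end{equation}
where $I_\tau(x,t)=(f_0-f_\eps)(x,t-\tau)\ge0$. Set $I_\tau=0$ for $t<\tau$. By \eqref{hol},
\begin{equation}\label{I}
\int_{Q_R}I_\tau\le C\tau^2 .
\end{equation}

3. \emph{Proof of (ii).} We may assume that $\omega$ is small, and take $\tau=C_1\omega$. The integral of the bracket in \eqref{split} over $\tau<t<T$ is at most $\tau\sup\tilde f$. The times $t<\tau$ contribute at most $C\tau$ to the integral of the left-hand side. With \eqref{I}, we get $\int_{Q_R}|P(u)-P(d)|\le C\omega$. The same holds for $-u$ and $-d$. Since
\[e_R^{\,k}\le2\big(|P(u)-P(d)|+|P(-u)-P(-d)|\big)\qquad\text{and}\qquad e_R\le2R,\]
the first integral in (ii) is at most $C\omega$.

Next, $e_R$ is $(\Lambda+1)$-Lipschitz in $x$. If $e_R(x,t)=m$ with $|x|<R$, then $e_{2R}(\cdot,t)\ge m/2$ on the ball of radius $m/(2\Lambda+2)$ about $x$, and this ball lies in $B_{2R}(0)$. So $m^{n+k}\le C\int_{B_{2R}(0)}e_{2R}(\cdot,t)^k$. Integration in $t$ bounds the second integral.

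4. \emph{Proof of (i).} By \eqref{I}, the sum $\sum_j2^jI_{2^{-j}}$ over large $j$ is integrable on $Q_R$. Hence $I_{2^{-j}}=O(2^{-j})$ almost everywhere. Monotone functions are differentiable almost everywhere, so by Fubini's theorem
\[\tilde f(x,t)-\tilde f(x,t-2^{-j})=O(2^{-j})\qquad\text{for almost every }(x,t)\in Q_R.\]
At a point with both properties, apply \eqref{split} with $\tau=2^{-j}\in[C_1\omega,2C_1\omega)$. This gives $P(u)-P(d)=O(\omega)$, and thus $u-d=O(\omega)$ if $0<d(x,t)<R$. Points with $d<0$ are symmetric, and $R\in\mathbf N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $\chi(r)=\max\{-c_0/2,\min\{r,c_0/2\}\}$. For $0<t<1/2$, the function $\chi(u_0+c_0t)$ is a subsolution of \eqref{LS}. Indeed, (L1) applies in $\{|u_0|<c_0\}$, and the function is locally constant at all other points. Thus $\chi(w(\cdot,\tau))\ge\chi(u_0+c_0\tau)$ for small $\tau$. As $F$ is autonomous, a second comparison gives
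\[\chi(w(\cdot,t+\tau))\ge\chi(w(\cdot,t)+c_0\tau)\qquad(0\le t\le T-\tau).\]
Put $\eps=c_0\tau$. For $\gamma\in\{-\eps,0\}$ it follows that $d_{\gamma+\eps}(x,t+\tau)\ge d_\gamma(x,t)$. Integrating, we obtain $m_R(-\eps)-m_R(\eps)\le C\eps$ for small $\eps$. So $0\notin\mathcal E_{R,1/2}$ for every $R$.
\end{proof}

\section{Optimality}\label{s5}

\subsection{The logarithm}

\begin{proof}[Proof of Theorem \ref{D} (i)]
Let $\gamma=0$. By symmetry we may assume that $w>0$ on $\overline{B_\eta(y)}\times(t_0,t_0+\eta]$, with $\eta\le1$. Then $d\ge\eta/2$ on $B_{\eta/2}(y)\times(t_0,t_0+\eta]$.

By \eqref{sg}, $u(y,t_0)=0$. Apply \eqref{sg} and \eqref{sqrt} again, now with initial time $t_0$ and the $\Lambda$-Lipschitz datum $u(\cdot,t_0)$. For small $s$ they give
\[u(y,t_0+s)\le Ce^{M\theta s}\sqrt s,\]
with $C$ independent of $\theta$. The right-hand side tends to $0$ uniformly for $0<s\le\tau=\log\theta/(4M\theta)$. So for large $\theta$ we have $u\le\eta/4$ on $B_{\eta/(8\Lambda)}(y)\times(t_0,t_0+\tau)$. On this cylinder $e_R\ge\eta/4$, and the cylinder lies in $Q_R$ if $R>|y|+1$.
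\end{proof}

\begin{proof}[Proof of Theorem \ref{D} (ii)]
Here $w=u_0+t$ and $\Lambda=1$. The set $\{w(\cdot,t)\le\gamma\}$ is a square with a corner at $y(t)=(\gamma-t,\gamma-t)$. At the points considered, $d_\gamma(x,t)=|x-y(t)|$. Therefore $\partial_td_\gamma(x,t)=\nu_1+\nu_2>1$, where $\nu$ is the unit vector from $y(t)$ to $x$.

Let $\tau=\log\theta/(2\theta)$, $y=y(t-\tau)$ and $\lambda(s)=e^{\theta s}/\theta$, so that $\lambda(s)>s$. Define
\[\psi(\xi,s)=\max\{|\xi-y|+s,\ \lambda(s)\}.\]
If $\varphi$ touches $\psi$ from below, then for some $q\in[0,1]$
\[|\nabla\varphi|=q,\qquad\varphi_s=q+(1-q)\theta\lambda,\]
and $q=1$ unless $\psi=\lambda$. Since $\beta(\lambda)\le\lambda$, we get $\varphi_s\ge q+\theta\beta(\psi)(1-q)$. Thus $\psi$ is a supersolution of the equation in \eqref{PEN}.

The function $u_\gamma(\cdot,t-\tau)$ is $1$-Lipschitz and vanishes at $y$, so it lies below $\psi(\cdot,0)$. By Proposition \ref{cp}, for large $\theta$,
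\[u_\gamma(x,t)\le\max\{d_\gamma(x,t-\tau)+\tau,\ \theta^{-1/2}\}=d_\gamma(x,t)-(\nu_1+\nu_2-1)\tau+o(\tau).\qedhere\]
\end{proof}

\subsection{Exceptional levels}

\begin{proof}[Proof of Theorem \ref{D} (iii)]
Let $(q_j)$ enumerate the rationals. Choose $\theta_j\ge j+1$ with $j\varrho(\theta_j)+e^{-\theta_j}\le2^{-j}$. Put $\eps_j=e^{-(MT+1)\theta_j}$ and
\[g(\gamma)=\gamma+\sum_j2^{-j}\min\{1,\ 2(\gamma-q_j)_+/\eps_j\}.\]
This is an increasing homeomorphism of $\R$, and $u_0(x)=g^{-1}(x_1)$ is $1$-Lipschitz. By (L1), $w=u_0$, so $d_\gamma=x_1-g(\gamma)$. Also $\Lambda=1$.

By Baire's theorem, the levels that belong to infinitely many of the intervals $(q_j-\eps_j/2,q_j)$ form a dense $G_\delta$ set. For such a level and such $j$ we have $g(\gamma+\eps_j)-g(\gamma)\ge2^{-j}$. Take $\theta=\theta_j$. By \eqref{sg}, $u_\gamma\le e^{-\theta_j}$ on the plane $x_1=g(\gamma+\eps_j)$. If $x_1>g(\gamma)$ and $j$ is large, the Lipschitz bound gives
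\[u_\gamma(x,t)\le x_1-g(\gamma+\eps_j)+e^{-\theta_j}\le d_\gamma(x,t)-j\varrho(\theta_j).\qedhere\]
\end{proof}

\begin{ex}[Slow convergence from a signed distance]\label{slow}
Let $\varrho(\theta)>0$ decrease to $0$. Take $n=1$, $T=2$, $\dt=0$ and $F=V(t)|p|$. The datum $u_0(x)=\min\{|x|-1,\,5-x\}$ is a signed distance to $\{-1,1,5\}$. Choose $V$ continuous and positive for $t\ne1$, with $\int_0^1V=1$. Take it so small after time $1$ that $\xi(t)=\int_1^tV$ satisfies $\xi(2)\le1$ and
\[\xi(1+\varrho(j))\le\tfrac14e^{-2M(j+1)}\qquad\text{for all large }j\in\mathbf N .\]
For $t>1$ we have $w(x,t)=\max\{u_0(y):|y-x|\le1+\xi(t)\}$. Hence $w(0,t)=\xi(t)$ and $d(x,t)=6+\xi(t)-x$.

By \eqref{sg}, for large $\theta$ we have $u(0,t)\le1/4$ whenever $1<t<1+\varrho(\theta)$. Since $\Lambda=1$, it follows that $e_1\ge1/2$ at these times for $|x|\le1/4$. Thus
\[\int_{Q_1}e_1^{\,p}\,dx\,dt\ge2^{-p-1}\varrho(\theta)\qquad\text{for all large }\theta .\]
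This example satisfies all the hypotheses of \cite[Theorem 2.1]{HN} with the model corrector. So no rate holds for every evolution in the setting of that theorem.
\end{ex}

\appendix
\section{The two-point inequality}\label{app}

We use the parabolic theorem on sums \cite[Theorem 8.3]{CIL} in the following form. Let $u_1$ be an upper semicontinuous subsolution and $u_2$ a lower semicontinuous supersolution of parabolic equations with locally bounded right-hand sides. Suppose that $u_1(x,s)-u_2(y,s)-\varphi(x,y,s)$ has an interior maximum near which $\varphi$ is smooth, and let $\mathcal A=\nabla^2_{(x,y)}\varphi$ at that point. Then for each $\lambda>0$ there are
\[(a_1,\nabla_x\varphi,X)\in\overline{\mathcal P}^{2,+}u_1(x,s),\qquad(a_2,-\nabla_y\varphi,Y)\in\overline{\mathcal P}^{2,-}u_2(y,s)\]
such that
\[a_1-a_2=\varphi_s,\qquad-(\lambda^{-1}+\|\mathcal A\|)I\le\operatorname{diag}(X,-Y)\le\mathcal A+\lambda\mathcal A^2 .\]

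\begin{proof}[Proof of Lemma \ref{two}]
1. Put $\Theta(s)=e^{Ns}/(s_1-s)$ and $\zeta(x)=\sqrt{1+|x|^2}$. For $0\le\alpha\le1$ let
\[m_\alpha=\sup\frac{Z(x,y,s)-\alpha\zeta(x)-\alpha\zeta(y)}{\Theta(s)} .\]
As $\alpha\downarrow0$, $m_\alpha$ increases to $m_0\in(0,\infty)$. For small $\alpha>0$ the supremum is attained at a point $(x,y,s)$ with $s_0<s<s_1$.

At these points $Z\ge m_\alpha\Theta$. So $Z$ is bounded below by a positive constant, $\Theta$ is bounded, and $r$ is bounded by (a). Moreover $\alpha(\zeta(x)+\zeta(y))\le(m_0-m_\alpha)\Theta\to0$. Hence $Z=m_\alpha\Theta+o(1)$, and
\begin{equation}\label{theta}
m_\alpha\Theta'\ge Nm_\alpha\Theta=NZ+o(1).
\end{equation}
Pass to a sequence $\alpha\to0$ along which $r\to r_*$. By (b), $r_*=0$ is possible only for quartic $\Phi$. Thus $\Phi(|x-y|,s)$ is smooth near the maximum point in all cases. If $u$ is $\Lambda$-Lipschitz, maximality in $x$ gives $|p+\alpha\nabla\zeta(x)|\le\Lambda$, so $|p|\le\Lambda+1$.

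2. Apply the theorem on sums to $u-\alpha\zeta$ and $v+\alpha\zeta$, with $\varphi=\Phi(|x-y|,s)+m_\alpha\Theta(s)$. Let $B$ be the Hessian of $\Phi(|\cdot|,s)$ at $x-y$. Then $\|\mathcal A\|=2\|B\|$. With $\lambda=(2\|B\|+\alpha)^{-1}$ we obtain $\|X\|,\|Y\|\le4\|B\|+\alpha$ and
\begin{equation}\label{mat}
\langle X\xi,\xi\rangle-\langle Y\xi',\xi'\rangle\le\big\langle(B+2\lambda B^2)(\xi-\xi'),\,\xi-\xi'\big\rangle .
\end{equation}
Subtract the two viscosity inequalities. The perturbations $\alpha\nabla\zeta$ change $G$ and $\tilde G$ by $o(1)$, because $\beta$ is bounded, $h$ is continuous and $p$ is bounded. Therefore
\[\Phi_s+m_\alpha\Theta'\le\sigma'D+G(u(x,s),p)-\tilde G(v(y,s),p)+o(1),\]
where
\begin{align*}
D={}&F^*\big(x,\sigma(s),p+\alpha\nabla\zeta(x),X+\alpha\nabla^2\zeta(x)\big)\\
&-F_*\big(y,\sigma(s),p-\alpha\nabla\zeta(y),Y-\alpha\nabla^2\zeta(y)\big).
\end{align*}
By \eqref{theta}, it remains to show that $D\le Lr\Phi_r+o(1)$.

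3. If $r_*=0$, then $p$, $B$, $X$ and $Y$ tend to zero, and $D=o(1)$ by (F3).

If $r_*>0$, then $|p|$ stays in a compact subset of $(0,\infty)$ and $X,Y$ are bounded. By (F1), the terms containing $\alpha$ may be dropped from $D$ at a cost $o(1)$. Put $e=(x-y)/r$ and $\nu=\Phi_r/r$. The matrix $B$ has the eigenvalue $\Phi_{rr}$ in the direction $e$ and the eigenvalue $\nu$ on $e^\perp$. Since $2\lambda\|B\|\le1$,
\[B+2\lambda B^2\le2\nu I+2|\Phi_{rr}|\,e\otimes e .\]
By \eqref{mat}, the matrices $X-4|\Phi_{rr}|\,e\otimes e$ and $Y+4|\Phi_{rr}|\,e\otimes e$ satisfy the hypothesis of (F4). As $p=\nu(x-y)$ is parallel to $e$, (F2) shows that substituting them for $X$ and $Y$ does not change the values of $F$. Hence $D\le L\nu r^2+o(1)=Lr\Phi_r+o(1)$.
\end{proof}

\end{document}
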